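\documentclass[a4paper,10pt,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{\textbf{Proposition}}
\newtheorem{theorem}[lemma]{\textbf{Theorem}}
\newtheorem*{introtheorem}{\textbf{Theorem}}
\newtheorem{cor}[lemma]{\textbf{Corollary}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{\textbf{Definition}}
\newtheorem{example}[lemma]{\textbf{Example}}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\vA}{\vec{A}}
\newcommand{\vB}{\vec{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{M\"obius Photogrammetry from Finitely Many Pictures}
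\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A M\"obius picture of a tuple of points in~$\R^3$ is an orthogonal projection of
the tuple, known only up to M\"obius transformations. Gallet, Nawratil and
Schicho showed that a non-planar $5$-tuple is determined up to similarity by the
curve of all its pictures. We show that finitely many pictures suffice, and we
find their exact number for every $n \geq 5$. Two non-planar $n$-tuples that are
not similar have at most $20$, $14$, $12$, $10$ or~$8$ common pictures, according
as $n = 5$, $6$, $7$, $8$ or $n \geq 9$, and each bound is attained. No
genericity is assumed. The same bounds hold for planar tuples, apart from three
explicit families.
\end{abstract}

\maketitle

\section{Introduction}

We study the following question. Two tuples $\vA = (A_1, \ldots, A_n)$ and
$\vB = (B_1, \ldots, B_n)$ of points in~$\R^3$ are projected orthogonally along
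unknown directions, and each projection is recorded only up to M\"obius
transformations of the plane. How many of these \emph{M\"obius pictures} can
the two tuples share without being essentially the same?

M\"obius pictures were introduced by Gallet, Nawratil and Schicho
in~\cite{GNS}, in order to study mobile pentapods. Their main theorem concerns
$5$-tuples without four collinear points whose pictures sweep out the same curve
in the moduli space of five points on~$\p^1_{\C}$. It asserts that such tuples
are similar, or planar and affine equivalent. The planar half of this statement
was later corrected, because Duporcq's complete quadrilaterals give an
exception; see~\cite{Erratum} and the account in~\cite{NS}. These results use
infinitely many pictures. The finite problem was taken up for $n = 6$
in~\cite{Liaison}. There it is shown by liaison theory that, under a genericity
assumption, the curves of two $6$-tuples meet in at most $14$ points, and
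examples with $14$ points are given; see also~\cite{Schicho}. We know of no
better bound in the literature for $n \geq 7$.

We solve the problem for all $n \geq 5$. Define $\kappa(n)$ by
\[
\begin{array}{c|ccccc}
n & 5 & 6 & 7 & 8 & \geq 9 \\ \hline
\kappa(n) & 10 & 7 & 6 & 5 & 4
\end{array}
\]

\begin{introtheorem}
Let $n \geq 5$, and let $\vA$ and $\vB$ be $n$-tuples of distinct points
in~$\R^3$, neither contained in a line. Let $\varepsilon_1, \ldots,
\varepsilon_k$ be pairwise non-parallel directions, and let $\varepsilon'_1,
\ldots, \varepsilon'_k$ be pairwise non-parallel directions. Suppose that, for
every~$j$, the M\"obius picture of~$\vA$ along~$\varepsilon_j$ equals the one
of~$\vB$ along~$\varepsilon'_j$. If $k > \kappa(n)$, then one of the following
holds:
\begin{itemize}
\item[(a)] $\vA$ and $\vB$ are similar;
\item[(b)] they are planar and affine equivalent;
\item[(c)] they are planar and, in suitable affine coordinates of their planes,
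for each~$i$ either $A_i = (t_i, 0)$ and $B_i = (0, 1/t_i)$, or $A_i = (0, t_i)$
and $B_i = (1/t_i, 0)$;
\item[(d)] they are planar, $n \leq 6$ and, after an affine identification of
their planes, the~$A_i$ are vertices of a complete quadrilateral and $B_i$ is
the vertex opposite to~$A_i$.
\end{itemize}
In each of these cases the tuples have infinitely many common pictures. The
bound is optimal: for every $n \geq 5$ there are non-planar, non-similar tuples
satisfying the hypothesis with $k = \kappa(n)$.
\end{introtheorem}

Thus, for non-planar tuples, eleven directions replace the whole curve used
in~\cite{GNS}, and five directions suffice as soon as $n \geq 9$. Opposite
directions give conjugate pictures, so outside (a)--(d) the maximal number of
common pictures is~$2\kappa(n)$. For $n = 5$ this is the number suggested by
intersection theory on the quintic del Pezzo surface. For $n = 6$ it is the
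number found in~\cite{Liaison}, now without genericity assumption. The main
novelty lies in the range $n \geq 7$.

Section~\ref{setup} formalizes the problem, and Section~\ref{twins} classifies
the pairs with infinitely many common pictures. Section~\ref{bound} proves the
bound. Five of the points single out a scheme of length~$20$ in the space of
pairs of directions. If many of its points survive for the whole tuples, a
duality of Cayley--Bacharach type (compare~\cite{EGH}) forces the tensors
$(1, A_i) \otimes (1, B_i)$ to span a small space, and this turns out to be
impossible. These tensors are familiar in kinematics, where they represent the
legs of a multipod~\cite{BGS}. Section~\ref{optimal} constructs the extremal
examples, and Section~\ref{pods} gives a consequence for multipods.

\section{Setting up the counting problem}
\label{setup}

As in~\cite[Section~2]{GNS}, we identify the sphere of directions with the conic
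$C = \{x^2 + y^2 + z^2 = 0\} \subseteq \p^2_{\C}$. A direction~$\varepsilon$
corresponds to $c = u + iv$, where $(\varepsilon, u, v)$ is a positive
orthonormal basis. The antipodal map becomes complex conjugation, and the
automorphisms of~$C$ commuting with conjugation are the rotations. Up to a
complex factor, the orthogonal projection along~$\varepsilon$ is the map
$\langle c, \cdot \rangle \colon \R^3 \to \C$, where the pairing is bilinear.

A \emph{tuple} always consists of pairwise distinct points, and all
equivalences respect the labels. For a set~$J$ of indices, $\vA_J$ is the
corresponding subtuple. Given $c, c' \in C$ we write
\[ a_i = \langle c, A_i \rangle, \qquad b_i = \langle c', B_i \rangle . \]

\begin{definition}
Following~\cite{GNS}, we take pictures only along directions~$c$ for which no
three of the~$a_i$ coincide, and we call these \emph{admissible}. The
\emph{M\"obius picture} of~$\vA$ along such a~$c$ is the orbit of $(a_1, \ldots,
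a_n) \in (\p^1_{\C})^n$ under $\p\mathrm{GL}(2,\C)$.

A \emph{match} is a pair $(c, c')$ of admissible directions along which $\vA$
and~$\vB$ have the same picture. A \emph{matching} is a finite set $Z \subseteq
C \times C$ of matches that is stable under conjugation and projects injectively
to both factors. The tuples are \emph{twins} if they have infinitely many common
pictures.
\end{definition}

Only finitely many directions are not admissible. The hypothesis of the main
theorem says that there is a matching with $2k$ elements. If there are more than
$2\kappa(n)$ common pictures, then choosing a match for each of them, up to
conjugation, gives a matching with more than $2\kappa(n)$ elements.

\begin{lemma}
\label{lemma:form}
Let $n \geq 5$ and let $c, c'$ be admissible. Then $(c, c')$ is a match if and
only if some nonzero polynomial $\alpha ab + \beta a + \gamma b + \delta$
vanishes at all pairs $(a_i, b_i)$. This polynomial is determined up to a scalar
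by any five of the pairs.
\end{lemma}
\begin{proof}
If $\alpha\delta \neq \beta\gamma$, the polynomial defines the graph of a
M\"obius transformation. Otherwise it is the product of an affine function
of~$a$ and one of~$b$, so it vanishes for at most four indices. Five indices
give at least three distinct pairs, and these determine a M\"obius
transformation.
\end{proof}

Let $\vA$ be non-collinear. If it is not planar, set $\Gamma_A = C$ and $d = 2$.
If it is planar, let $\Gamma_A \cong \p^1_{\C}$ be the line of complex linear
forms on its plane, and set $d = 1$; restriction of~$c$ is then a double cover
$C \to \Gamma_A$. In both cases $a_i - a_j$ cuts out a reduced divisor~$D_{ij}$
of degree~$d$ on~$\Gamma_A$. Two such divisors are equal if the corresponding
lines~$A_iA_j$ are parallel, and disjoint otherwise. The cross ratios
\[ \chi_{ijkl} = \frac{(a_i - a_j)(a_k - a_l)}{(a_i - a_k)(a_j - a_l)} \]
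are rational functions on~$\Gamma_A$. At an admissible direction the numerator
and the denominator do not both vanish, so the value depends only on the
picture. The fibres over $0$, $\infty$, $1$ belong to the partitions $ij|kl$,
$ik|jl$, $il|jk$ respectively, and we read off the following.
\begin{itemize}
\item[(X1)] If no three of the four points are collinear, the cross ratio has
degree~$2d$, and the fibre belonging to $ij|kl$ is $D_{ij} + D_{kl}$.
\item[(X2)] If exactly three are collinear and $A_l$ is the remaining one, the
degree is~$d$, and the fibre belonging to $ij|kl$ is~$D_{kl}$.
\item[(X3)] If all four are collinear, the cross ratio is constant.
\end{itemize}
In particular each picture arises from finitely many directions. Hence two
non-collinear tuples are twins if and only if they have infinitely many matches.

The next lemma and its half-turn argument are essentially
from~\cite[Section~3.3]{GNS}.

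\begin{lemma}
\label{lemma:birational}
If $n \geq 5$ and $\vA$ is not collinear, the cross ratios generate the function
field of~$\Gamma_A$.
\end{lemma}
\begin{proof}
Suppose that $A_1, A_2, A_3$ are collinear. If $\vA$ is planar, (X2) gives a
cross ratio of degree~$1$. Otherwise we may assume that $A_1, \ldots, A_5$ are
not coplanar. Then $\chi_{1234}$ and $\chi_{1235}$ are projections of~$C$ from
two different points of~$\p^2_{\C}$, so together they are birational.

Suppose that no three points are collinear, and let $\pi \colon \Gamma_A \to Y$
be the cover defined by the field of cross ratios. By~(X1), $D_{ij}$ is the
greatest common divisor of the zero divisors of $\chi_{ijkl}$ and~$\chi_{ijkh}$,
for distinct $k, l, h$. So it is a pullback under~$\pi$, and $\deg \pi$
divides~$d$. If $\deg \pi = 2$, the covering involution commutes with
conjugation, so it is a half-turn. It preserves every~$D_{ij}$, so every
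line~$A_iA_j$ is parallel or orthogonal to its axis. As $\vA$ is not planar, two
points have different heights along the axis. Any third point differs in height
from one of them, and hence is collinear with both, a contradiction.
\end{proof}

\section{Tuples with infinitely many common pictures}
\label{twins}

We begin with an explicit form of Desargues' involution theorem.

\begin{example}
\label{example:quadrilateral}
A \emph{complete quadrilateral} consists of four coplanar lines, no two parallel
and no three concurrent. Together with the line at infinity they are tangent to
a smooth conic, that is, to a parabola. Hence in suitable affine coordinates the
six vertices are $(t_k + t_l, t_k t_l)$, for distinct reals $t_1, \ldots, t_4$.
Put
\[
\Delta = \prod_{k=1}^4 (x + t_k y), \qquad
\Phi(a, b) = y\,ab + x^2 (a + b) - \frac{\Delta - x^4}{y}.
\]
The last fraction is a cubic form, and
\begin{equation}
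\label{eq:desargues}
y\, \Phi(a, b) = (ya + x^2)(yb + x^2) - \Delta .
\end{equation}
Under the linear form $(x, y)$ a vertex takes the value $a = x(t_k + t_l) + y
t_k t_l$, so that $ya + x^2 = (x + t_k y)(x + t_l y)$. Therefore $\Phi$ vanishes
on the values of any two opposite vertices. As a polynomial in $a$ and~$b$ it is
never zero, and it defines a M\"obius transformation when $\Delta \neq 0$.
\end{example}

\begin{theorem}
\label{theorem:twins}
Two non-collinear $n$-tuples, $n \geq 5$, are twins if and only if they are of
one of the types {\rm (a)--(d)} of the main theorem.
\end{theorem}
\begin{proof}
Types (a) and~(b) are clearly twins. In type~(c) the linear form $(x, y)$ gives
$a_i b_i = xy$ for all~$i$. Type~(d) is Example~\ref{example:quadrilateral}.

Conversely, let $\vA$ and $\vB$ be twins. The cross ratios map $\Gamma_A$
and~$\Gamma_B$ birationally onto the same curve, by
Lemma~\ref{lemma:birational}. We obtain an isomorphism $\Gamma_A \to \Gamma_B$
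commuting with conjugation. Since $\Gamma_A$ has real points exactly when $\vA$
is planar, both tuples are planar or neither is. We apply to~$\vB$ a rotation in
the non-planar case, and an affine map of planes in the planar case, so that the
isomorphism becomes the identity. Now corresponding cross ratios are equal as
functions, and we may take $c' = c$. We write $D'_{ij}$ for the divisors
of~$\vB$.

\smallskip
\noindent\emph{Case 1: some triple, say $123$, is collinear in both tuples.}
Choose origins on the two lines and direction vectors $e$ and~$e'$. Let $g$ be
the real projectivity sending the coordinates of $A_1, A_2, A_3$ to those of
$B_1, B_2, B_3$. By adjusting the choices we may assume $g(t) = t$ or $g(t) =
1/t$. Equality of the functions~$\chi_{123j}$ gives
\[ g \bigl( a_j / \langle c, e \rangle \bigr) = b_j / \langle c, e' \rangle
\qquad \text{for all } j . \]
If $g(t) = t$, comparing poles for a point~$A_j$ off the line shows that $e$
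and~$e'$ are parallel. Then $\vB$ is a multiple of~$\vA$. If $g(t) = 1/t$, then
$a_j b_j = \langle c, e \rangle \langle c, e' \rangle$. So for each~$j$ either
$A_j = t_j e$ and $B_j = e'/t_j$, or $A_j = t_j e'$ and $B_j = e/t_j$. This is
type~(c).

\smallskip
\noindent\emph{Case 2: $\vA$ has no collinear triple.} By (X1)--(X3) neither
has~$\vB$. The divisors $D_{ij}$ are recovered from the cross ratios as in the
proof of Lemma~\ref{lemma:birational}, so $D_{ij} = D'_{ij}$. All corresponding
triangles have parallel sides, and the tuples differ by a homothety or a
translation.

\smallskip
\noindent\emph{Case 3: $A_1, A_2, A_3$ are collinear, and no triple is collinear
in both tuples.} By~(X3) neither tuple has four collinear points. By~(X2), each
$B_j$ with $j \geq 4$ lies on a side line of the triangle $B_1B_2B_3$, and
different~$j$ use different sides. Hence $n \leq 6$ and the tuples are planar.
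After relabeling, the triples $124$, $135$ and, if $n = 6$, also $236$ are
collinear in~$\vB$. Applying~(X2) to the quadruples $1234$ and $1235$ gives
\[
D'_{34} = D_{34}, \quad D'_{25} = D_{25}, \quad D'_{13} = D_{24}, \quad
D'_{12} = D_{35}, \quad D'_{23} = D_{14} = D_{15}.
\]
Thus $A_1, A_4, A_5$ are collinear, and the lines $A_2A_4$ and~$A_3A_5$ are not
parallel. If $A_0$ is their intersection, we get a complete quadrilateral whose
pairs of opposite vertices are $(A_1, A_0)$, $(A_2, A_5)$ and $(A_3, A_4)$. The
triangles $B_1B_2B_3$ and $A_0A_5A_4$ have parallel sides, so we may assume that
they coincide. Then $B_4$ lies on $A_0A_5$ and on $A_4A_3$, so $B_4 = A_3$.
Likewise $B_5 = A_2$. If $n = 6$, the quadruple $1236$ gives $D_{36} = D'_{12}$,
$D_{26} = D'_{13}$ and $D'_{16} = D_{16}$. The first two equalities show $A_6 =
A_0$, and then the third shows $B_6 = A_1$. This is type~(d).
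\end{proof}

\begin{remark}
Type~(d) is the exception of~\cite{Erratum, NS}. Type~(c) includes the ambiguity
for four collinear points observed in~\cite{GNS}, but it also contains
$5$-tuples without four collinear points. An instance is $(1,0)$, $(2,0)$,
$(3,0)$, $(0,1)$, $(0,2)$, which is not affine equivalent to its twin. This is a
further exception to the theorem as stated in~\cite{GNS}, and it does not appear
in the account of the erratum in~\cite{NS}.
\end{remark}

\section{The upper bound}
\label{bound}

Throughout this section $\vA$ and~$\vB$ are non-collinear $n$-tuples that are
not twins, $n \geq 5$, and $Z$ is a matching with $m$ elements. The number~$m$
is even, and we may lower it by discarding conjugate pairs. Our goal is the
following.

\begin{theorem}
\label{theorem:bound}
We have $m \leq 2\kappa(n)$.
\end{theorem}

Since $\kappa(n) \geq 4$, \emph{we assume from now on that $m \geq 10$.}

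\subsection{Collinear points and planar twins}

\begin{lemma}
\label{lemma:collinear}
Neither tuple has four collinear points, and no triple is collinear in both.
\end{lemma}
\begin{proof}
Suppose that a quadruple is collinear in only one tuple. Its cross ratio in the
other tuple is a non-constant function of degree at most~$4$ on~$C$, and it
takes the same value at $m$ points. This is impossible, so it is enough to prove
the second claim.

Let $123$ be collinear in both tuples. For $j \geq 4$, the functions
$\chi_{123j}$ of the two tuples are either the same constant, or both have
degree~$2$ on~$C$. The second case occurs at least once. Whenever it occurs,
equating the two functions defines a curve of bidegree $(2,2)$ in $C \times C$.
All these curves contain~$Z$, and $m > 8$, so they have a common component. This
component is not a ruling, and all but finitely many of its points are matches.
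Hence the tuples are twins, a contradiction.
\end{proof}

\begin{lemma}
\label{lemma:planar_twins}
If $\vA_I$ and $\vB_I$ are planar twins for some set~$I$ of five indices, then
$m \leq 2\kappa(n)$.
\end{lemma}
\begin{proof}
By Theorem~\ref{theorem:twins} and Lemma~\ref{lemma:collinear}, the subtuples
are of type~(b) without collinear triples, or of type~(d). Choose affine
coordinates in the two planes in which $\vA_I = \vB_I$, respectively in which
the quadrilateral is that of Example~\ref{example:quadrilateral}. Complete them
by the heights $h$ and~$h'$ over the planes. In the dual coordinates the two
copies of~$C$ are $z^2 + q(x,y) = 0$ and $z'^2 + q'(x',y') = 0$, with $q$
and~$q'$ positive definite. The pairs $(c, c')$ with $(x:y) = (x':y')$ form the
curve
\[ E = \{ z^2 + q(x,y) = z'^2 + q'(x,y) = 0 \} \subseteq \p^3_{\C} . \]
It is reduced and connected of degree~$4$, its dualizing sheaf is trivial, and
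each of its components dominates both copies of~$C$. On~$E$ we have $a_j = P_j +
h_j z$ and $b_j = P'_j + h'_j z'$, where $P_j$ and~$P'_j$ are the real linear
forms in $x, y$ given by the planar coordinates of $A_j$ and~$B_j$.

\smallskip
\noindent\emph{Type~(b).} For a match outside~$E$, the forms $a$ and~$b$ are
independent on the plane. The polynomial of Lemma~\ref{lemma:form} is then the
equation of the unique conic through~$\vA_I$, and $a$ divides its quadratic
part. This leaves at most two values of $(x:y)$, hence four values of~$c$. For a
match on~$E$ the M\"obius transformation is the identity, so all the linear
forms $a_j - b_j$ vanish. They do not all vanish on a component of~$E$, since
the tuples are not twins, so they have at most four common zeros on~$E$.
Therefore $m \leq 8$, and this type does not occur.

\smallskip
\noindent\emph{Type~(d).} By~(X2), some quadruple in~$I$ has a cross ratio of
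degree~$1$ in $(x:y)$, and this function is the same for both tuples. Hence $Z
\subseteq E$. By Lemma~\ref{lemma:form}, for every~$j$ the cubic form
\[
\Phi_j = \Phi(a_j, b_j) = \Phi(P_j, P'_j) + h_j (yP'_j + x^2)\, z +
h'_j (yP_j + x^2)\, z' + h_j h'_j\, y\, zz'
\]
vanishes on~$Z$. Note that $1, z, z', zz'$ is a basis of the coordinate ring
of~$E$ over $\C[x,y]$.

If $h_j = h'_j = 0$, then $\Phi_j$ is a binary cubic with at least five roots,
so it is zero. By~\eqref{eq:desargues} and unique factorization, $A_j$ is a
vertex and $B_j$ is the opposite one. There are at most six such indices. If
exactly one of $h_j, h'_j$ is zero, then $\Phi_j$ is a nonzero cubic form on one
copy of~$C$, which gives the contradiction $m \leq 6$. Let $s$ be the number of
indices with $h_j h'_j \neq 0$. Then $n \leq 6 + s$, and $s \geq 1$ because the
tuples are not twins.

Fix such an index~$j$. If $\Phi_j$ vanished on a component of~$E$, the subtuples
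indexed by $I \cup \{j\}$ would be non-planar twins. They would then be similar
and have a common collinear triple, contradicting Lemma~\ref{lemma:collinear}.
So $\Phi_j$ gives an injection $\cO_E \to \cI_Z(3)$ with cokernel of length $12
- m$. If $m = 12$, it follows that $h^0(\cI_Z(3)) = 1$. If $m = 10$, then
$\mathrm{Hom}(\cI_Z(3), \cO_E) = 0$. Indeed, a nonzero homomorphism would send
$\Phi_j$ to a nonzero constant and so split the injection, whereas $\cI_Z(3)$ is
torsion free. Serre duality and Riemann--Roch then give $h^0(\cI_Z(3)) = 2$.

The coefficients of $z'$ and~$zz'$ in~$\Phi_j$ encode the vector $h'_j\,(1,
A_j)$, and those of $z$ and~$zz'$ encode $h_j\,(1, B_j)$. By
Lemma~\ref{lemma:collinear}, any two or three of the $s$ forms~$\Phi_j$ are
therefore linearly independent. So either $m = 12$ and $n \leq 7$, or $m = 10$
and $n \leq 8$.
\end{proof}

\emph{For the rest of the section we assume that no five indices give planar
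twins.}

\subsection{The residual scheme of a matching}

For a set~$J$ of indices, let $r(J)$ be the dimension of the span of the tensors
\[ \sigma_j = (1, A_j) \otimes (1, B_j), \qquad j \in J, \]
and let $r = r(\{1, \ldots, n\})$. We now bound these ranks from above.

Fix a set~$I$ of five indices such that $\vA_I$ and $\vB_I$ are not twins. We
use two settings:
\begin{itemize}
\item[$\cdot$] $d = 2$, $S = C \times C$ and $J = \{1, \ldots, n\}$;
\item[$\cdot$] if $\vA_I$ is planar: $d = 1$, $S = \Gamma_{A_I} \times C$, and
$J \supseteq I$ is any set of indices for which $\vA_J$ lies in the plane
of~$\vA_I$. We put the origin in this plane.
\end{itemize}
In both settings $S \cong \p^1_{\C} \times \p^1_{\C}$, and $Z$ maps injectively
to~$S$. For $j \in J$ we identify $\sigma_j$ with the section $(1, a_j, b_j, a_j
b_j)$ of
\[ \cE = \cO \oplus \cO(d,0) \oplus \cO(0,2) \oplus \cO(d,2). \]
The sections indexed by~$I$ define a map $\cO^5 \to \cE$. Let $\cM$ be its
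cokernel, and let $T$ be the scheme defined by its maximal minors, which have
bidegree $(2d, 4)$.

\begin{lemma}
\label{lemma:sequence}
The scheme~$T$ is finite, the sheaf~$\cM$ has length~$10d$, and there are exact
sequences
\begin{gather}
0 \to \cO(-2d,-4) \to \cO^5 \to \cE \to \cM \to 0, \label{eq:resolution} \\
0 \to \C^5 \to H^0(\cE) \to H^0(\cM) \xrightarrow{\ \partial\ }
H^2\bigl(\cO(-2d,-4)\bigr) \to 0. \label{eq:cohomology}
\end{gather}
\end{lemma}
\begin{proof}
We use only that the subtuples are not twins and have no four collinear points.
Say $I = \{1, \ldots, 5\}$. By Lemma~\ref{lemma:form}, only finitely many points
of~$T$ are admissible for both subtuples. The non-admissible points lie on
finitely many rulings, and none of these is contained in~$T$. For instance, if
$a_1 = a_2 = a_3$, then the minor with indices $1,2,4,5$ is $\pm (a_1 - a_4)(a_1
- a_5)(b_1 - b_2)(b_4 - b_5)$, which is not identically zero in~$c'$.

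So $T$ has codimension~$2$, and the Buchsbaum--Rim complex~\eqref{eq:resolution}
is exact~\cite[Theorem~A2.10]{Eisenbud}. Its three bundles have no first
cohomology and $H^2(\cO) = 0$, which gives~\eqref{eq:cohomology}. The length is
$4(d+2) - 5 + 3(2d-1) = 10d$.
\end{proof}

At a point of~$Z$, the polynomial of Lemma~\ref{lemma:form} is a nonzero linear
form on the fibre of~$\cE$ that kills all~$\sigma_j$. These forms define a
surjection from~$\cM$ to a skyscraper sheaf of length~$m$. Let $\cN$ be its
kernel, and let $\Sigma \subseteq H^0(\cE)$ be the preimage of~$H^0(\cN)$. Then
$\sigma_j \in \Sigma$ for all $j \in J$, so
\begin{equation}
\label{eq:sigma}
m \leq 10d, \qquad
r(J) \leq \dim \Sigma = 5 + \dim \bigl( H^0(\cN) \cap \ker \partial \bigr).
\end{equation}

\begin{lemma}
\label{lemma:residual}
Let $d = 2$, and let $R$ be the scheme defined by the annihilator of~$\cN$. Then
$R$ is a conjugation invariant subscheme of~$T$ of length $20 - m$. The
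sheaf~$\cN$ consists of all elements of~$\cM$ killed by~$\cI_R$, and
\[ r \leq \dim \Sigma = 5 + h^1\bigl(\cI_R(2,2)\bigr) =
16 - m + h^0\bigl(\cI_R(2,2)\bigr). \]
\end{lemma}
\begin{proof}
The construction is invariant under conjugation, and $R \subseteq T$ because the
maximal minors annihilate~$\cM$. Twisting~\eqref{eq:resolution} by $\cO(2,2)$
gives a locally free resolution of $\cM(2,2)$ whose leftmost term is~$\omega_S$.
Let $\rho \colon H^0(\cM(2,2)) \to H^2(\omega_S) = \C$ be its connecting map.
Under Serre duality, the dual of the module $H^0(\cM(2,2))$ is
\[ \mathrm{Ext}^2(\cM(2,2), \omega_S) =
H^0\bigl(\mathcal{E}xt^2(\cM(2,2), \omega_S)\bigr), \]
and $\rho$ corresponds, up to sign, to the class of the resolution. This class
generates the dual module, being the image of the identity under the surjection
$\mathcal{H}om(\omega_S, \omega_S) \to \mathcal{E}xt^2(\cM(2,2), \omega_S)$.
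Therefore $\rho$ does not vanish on any nonzero submodule.

It follows that $(f, \mu) \mapsto \rho(f\mu)$ is a perfect pairing between
$H^0(\cO_R(2,2))$ and $H^0(\cN)$: if $f$ or~$\mu$ pairs trivially with
everything, then $\rho$ vanishes on the submodule $f\cN$, respectively on the
one generated by~$\mu$. So $R$ and~$\cN$ have the same length. The same argument
applies to the submodule of all elements killed by~$\cI_R$. It contains~$\cN$
and has the same annihilator, so it equals~$\cN$.

By naturality, $\partial \mu$ is the linear form $f \mapsto \rho(f\mu)$ on
$H^0(\cO(2,2))$. Hence $H^0(\cN) \cap \ker \partial$ is dual to the cokernel of
the restriction $H^0(\cO(2,2)) \to H^0(\cO_R(2,2))$. This cokernel is
$H^1(\cI_R(2,2))$, and \eqref{eq:sigma} gives the formula.
\end{proof}

The absence of real points on~$C$ now restricts the position of~$R$.

\begin{proposition}
\label{proposition:rank}
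Suppose that $\vA_I$ and $\vB_I$ are both non-planar and are not similar. Then
$r \leq 5$ if $m = 16$, $r \leq 6$ if $m = 12$, and $r \leq 7$ if $m = 10$.
\end{proposition}
\begin{proof}
The subtuples are not twins by Theorem~\ref{theorem:twins}, so
Lemma~\ref{lemma:residual} applies.

Let $m = 16$, so that $R$ has length~$4$. View $S$ as a quadric in~$\p^3_{\C}$.
A line containing~$R$ would be a ruling, and a ruling is disjoint from its
conjugate. So $R$ is not contained in a line, and therefore imposes independent
conditions on quadrics. This gives $r \leq 5$.

Suppose now that one of the other two claims fails, and put $h =
h^0(\cI_R(2,2))$. Then either $R$ has length~$8$ and $h \geq 3$, or $R$ has
length~$10$ and $h \geq 2$. In both cases $r \geq 7$.

\smallskip
\noindent\emph{Step 1: a fixed curve.} Two curves of bidegree $(2,2)$ without
common component meet in a scheme of length~$8$, which lies only on the pencil
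they span. So the system $|\cI_R(2,2)|$ has a nonzero fixed part~$F$, invariant
under conjugation. Conjugation acts on the forms of bidegree $(i,j)$ by an
antilinear map with square $(-1)^{i+j}$, so an invariant divisor has $i + j$
even. Hence $F$ has bidegree $(2,0)$, $(0,2)$ or $(1,1)$. We use the same letter
for a curve and its equation.

We shall use the following observation. The minors defining~$T$ have degree~$4$
on a ruling and degree~$8$ on a smooth curve of bidegree $(1,1)$, and they do
not all vanish there. If such a curve meets~$T$ in at least this length, then
equality holds and the minors are proportional on it. The signed minors give a
linear relation among the five sections. So there is a \emph{constant} vector
$\lambda \neq 0$ such that $\sum_{i \in I} \lambda_i \sigma_i$ vanishes on the
curve.

\smallskip
\noindent\emph{Step 2: $F$ has bidegree $(1,1)$.} Suppose that $F$ has bidegree
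$(2,0)$, the case $(0,2)$ being symmetric. The moving part has no base points,
so $R \subseteq F$. Since $F$ consists of two conjugate rulings, some ruling
$\{c\} \times C$ meets~$R$ in length at least~$4$. The observation gives
\[ \sum_{i \in I} \lambda_i (1, B_i) = \sum_{i \in I} \lambda_i a_i (1, B_i) = 0 . \]
The affine dependence of~$\vB_I$ is unique up to a scalar, so $a_i$ is constant
on the support of~$\lambda$. This support has at least three elements and is
collinear in~$\vA$. By Lemma~\ref{lemma:collinear} it has exactly three. Then it
is collinear in~$\vB$ too, which contradicts the same lemma.

\smallskip
\noindent\emph{Step 3: the space~$\Sigma$.} An invariant curve of bidegree
$(1,1)$ is smooth, since a singular point would be real. So it is the graph of a
rotation. The scheme defined by $(\cI_R : F)$ is invariant, hence of even
length, and it lies in the base locus of the moving part. This base locus has
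length at most~$2$ if $h = 2$, and at most~$1$ if $h \geq 3$. In both of our
cases, $R \cap F$ therefore has length at least~$8$. By the observation, $R \cap
F = T \cap F$ has length exactly~$8$. It follows that $h = 4$ if $m = 12$, and
$h = 2$ if $m = 10$. In both cases $\dim \Sigma = 8$.

The vector~$\lambda$ given by the observation is an affine dependence of both
$\vA_I$ and~$\vB_I$, and we may take it real. After a translation, $B_i = LA_i$
for $i \in I$, where $L$ is an invertible linear map that is not a similarity.
Moreover
\[ \sum_{i \in I} \lambda_i \sigma_i = (0, 0, 0, FF') \]
for a form~$F'$ of bidegree $(1,1)$. By~\eqref{eq:cohomology} we have $F' \neq
0$. The curve~$F'$ is invariant, so after rotating~$\vB$ we may assume that it
is the diagonal of $C \times C$.

For any form~$G$ of bidegree $(1,1)$, the image of $(0,0,0,F'G)$ in~$\cM$ is
killed by~$F$ and by~$\cI_T$. As $T \cap F \subseteq R$, it is killed
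by~$\cI_R$, so it lies in~$\cN$. The sections $(0,0,0,F'G)$ and the $\sigma_i$
with $i \in I$ span a space of dimension $4 + 5 - 1 = 8$. Hence they
span~$\Sigma$.

\smallskip
\noindent\emph{Step 4: the contradiction.} Every $\sigma_j$ lies in~$\Sigma$.
Looking at the first three components we get $B_j = LA_j$ for all~$j$. The real
combinations $\sum_j \mu_j \sigma_j$ whose first three components vanish thus
form a space of dimension $r - 4 \geq 3$. The fourth component of such a
combination is $c^t Y c'$ with $Y = \bigl(\sum_j \mu_j A_j A_j^t\bigr) L^t$. It
is divisible by~$F'$, so $c^t Y c = 0$ on~$C$. This means that $Y = \tau\,
\mathrm{Id} + [w]$ for some $\tau \in \R$ and $w \in \R^3$, where $[w]$ is the
matrix of the cross product with~$w$.

Put $K = (L^t)^{-1}$ and $K - K^t = [g]$. The matrix $YK$ is symmetric. By the
identity $[w]K + K^t[w] = [(\tr K \cdot \mathrm{Id} - K)w]$, this amounts to
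\[ \tau g + (\tr K \cdot \mathrm{Id} - K)\, w = 0 . \]
The solutions $(\tau, w)$ form a space of dimension at least~$3$, so the $3
\times 4$ matrix of this system has rank at most~$1$. If $g \neq 0$, all its
columns are multiples of~$g$. Then $u^t (\tr K \cdot \mathrm{Id} - K) v = 0$ for
all $u, v \perp g$, and antisymmetrizing gives $u^t [g] v = 0$ for all such $u,
v$, which is false. So $K$ is symmetric, and $\tr K \cdot \mathrm{Id} - K$ has
rank at most~$1$. Two of the three pairwise sums of eigenvalues of~$K$ vanish,
so all eigenvalues have the same absolute value. Hence $L$ is a similarity, a
contradiction.
\end{proof}

\subsection{Lower bounds for the rank}

Let $V_J, W_J \subseteq \R^J$ be the spaces of values of affine functions on
$\vA_J$ and on~$\vB_J$. A \emph{relation} is a nonzero real vector~$\lambda$
with $\sum_j \lambda_j \sigma_j = 0$. If its support is contained in~$J$, this
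says that $\lambda V_J \perp W_J$, where products are taken coordinatewise.

\begin{lemma}
\label{lemma:support}
The support~$J$ of a relation has at least six elements. If $|J| = 6$, both
$\vA_J$ and $\vB_J$ are planar. If $|J| = 7$, at least one of them is.
\end{lemma}
\begin{proof}
We have $\dim V_J + \dim W_J \leq |J|$. Clearly $|J| \geq 2$, so both dimensions
are at least~$2$ and $|J| \geq 4$. By Lemma~\ref{lemma:collinear}, both
dimensions are then at least~$3$. The claims follow.
\end{proof}

The first half of the next proof is a two-space version of Castelnuovo's lemma
on points of a rational normal curve~\cite[Chapter~4, Section~3]{GH}.

\begin{lemma}
\label{lemma:castelnuovo}
Let $e \in \{2, 3\}$ and $|J| = 2e + 3$, and suppose that $\vA_J$ and $\vB_J$
both span affine spaces of dimension~$e$. If $e = 3$, suppose also that they are
not similar and that neither has six coplanar points. Then $r(J) \geq 2e + 2$.
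\end{lemma}
\begin{proof}
Otherwise there is a pencil of relations supported in~$J$. By
Lemma~\ref{lemma:support}, each of them has at most one zero entry in~$J$. So
there is a basis $\lambda, \mu$ of the pencil such that $\lambda$ has no zero
entry, and $t = \mu / \lambda \in \R^J$ has pairwise distinct entries.

Write $V = V_J$ and $W = W_J$. From $\lambda (V + tV) \perp W$ we get $\dim (V +
tV) \leq e + 2 = \dim V + 1$. Let $V_k = \{v : v, tv, \ldots, t^k v \in V\}$.
Multiplication by~$t^{k+1}$ embeds $V_k / V_{k+1}$ in $(V + tV)/V$, so $V_e$
contains some $u \neq 0$. The vector~$u$ has at most three zero entries if $e =
2$, and at most five if $e = 3$. So it has at least four nonzero entries, and
$u, tu, \ldots, t^e u$ is a basis of~$V$. Since $1 \in V$, we conclude that $V$
consists of the quotients $P/D$ evaluated at the points~$t_j$, where $D$ is a
fixed binary form of degree~$e$ and $P$ ranges over all such forms. Likewise $W$
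consists of the quotients~$P'/D'$.

For $(c, c') \in Z$, write $a = P/D$ and $b = P'/D'$ with complex forms $P, P'$,
and consider the pencils $\Pi = \langle P, D \rangle$ and $\Pi' = \langle P', D'
\rangle$. The pencil~$\Pi$ determines the image of~$c$ in~$\Gamma_{A_J}$. So it
arises from at most two values of~$c$ if $e = 2$, and from at most one if $e =
3$. After clearing denominators, the polynomial of Lemma~\ref{lemma:form} gives
a form of degree~$2e$ with $2e + 3$ roots. Hence the rational functions $P/D$
and $P'/D'$ differ by a M\"obius transformation. In other words
\[ \Pi = \varphi\, \Pi_0, \qquad \Pi' = \varphi'\, \Pi_0, \]
where $\Pi_0$ is a pencil without base points, and $\varphi \mid D$ and
$\varphi' \mid D'$ have the same degree, smaller than~$e$.

Suppose that $D$ and $D'$ are not proportional. If $\varphi$ is constant, then
$\Pi = \langle D, D' \rangle$, which leaves at most two values of~$c$. Otherwise
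$P$ vanishes at a root of~$D$. For each root this is a nontrivial linear
condition on~$c$, with at most two solutions on~$C$. So $m \leq 2 + 2e \leq 8$,
a contradiction.

Suppose that $D$ and $D'$ are proportional. Then $V = W$, so $\vB_J = L\vA_J$ up
to a translation, with $L$ linear. For $e = 2$ this gives planar twins, which we
have excluded. Let $e = 3$. If $\varphi$ and $\varphi'$ are proportional, then
$\Pi = \Pi'$ and $c = L^t c'$. The conics $C$ and $L^t C$ are different, so this
leaves at most four values of~$c$. Otherwise $D/\varphi$ and $D/\varphi'$
span~$\Pi_0$. They are coprime divisors of the cubic~$D$ of equal degree, so
they are linear. Then $\Pi$ is determined by the quadratic divisor~$\varphi$
of~$D$, which leaves at most three values of~$c$. So $m \leq 7$, again a
contradiction.
\end{proof}

\begin{lemma}
\label{lemma:coplanar}
Suppose that $|J| \geq 5$ and that $\vA_J$ or $\vB_J$ is planar. Then $m = 10$
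and $|J| \leq 6$. If $|J| = 6$, both subtuples are planar.
\end{lemma}
\begin{proof}
Say $\vA_J$ is planar, and choose five indices $I \subseteq J$. They do not give
twins, since these would be planar. So \eqref{eq:sigma} applies with $d = 1$. It
gives $m = 10$, hence $\cN = 0$ and $r(J) = 5$. Any six indices in~$J$ therefore
carry a relation, and by Lemma~\ref{lemma:support} they are coplanar in~$\vB$.
If $|J| \geq 7$, seven of its indices would be coplanar in both tuples and have
rank~$5$. This contradicts Lemma~\ref{lemma:castelnuovo} with $e = 2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:bound}]
By Lemma~\ref{lemma:planar_twins} we may keep the assumption that there are no
planar twins on five indices. For $n = 5$, \eqref{eq:sigma} gives $m \leq 20$.
For $n \geq 6$ it suffices, after shrinking~$Z$, to exclude three situations:
\[ n \geq 6,\ m = 16; \qquad n \geq 7,\ m = 12; \qquad n \geq 9,\ m = 10. \]
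In each of them both tuples are non-planar, by Lemma~\ref{lemma:coplanar}.

We first find a set~$I$ as in Proposition~\ref{proposition:rank}. The ratio
$\|B_i - B_j\| / \|A_i - A_j\|$ is not constant, so some triple of indices gives
non-similar subtuples. By Lemma~\ref{lemma:collinear} this triple is
non-collinear in one of the tuples, say~$\vB$. Add an index that makes it
non-planar in~$\vB$. The four corresponding points of~$\vA$ are not collinear,
so a fifth index makes the set non-planar in~$\vA$ as well.

In the first two situations no five points of either tuple are coplanar, by
Lemma~\ref{lemma:coplanar}. Lemma~\ref{lemma:support} then gives $r \geq 6$,
respectively $r \geq 7$. Both contradict Proposition~\ref{proposition:rank}.

In the third situation we must show $r \geq 8$. If neither tuple has six
coplanar points, apply Lemma~\ref{lemma:castelnuovo} with $e = 3$ to nine
indices containing~$I$. Otherwise, by Lemma~\ref{lemma:coplanar}, some set~$J$
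of six indices is coplanar in both tuples, and all other points lie outside the
respective planes. We have $r(J) \geq 5$ by Lemma~\ref{lemma:support}. Take
three indices outside~$J$; they are non-collinear in one tuple, say~$\vA$.
Consider the products of an affine function of~$A_j$ with the height of~$B_j$
over the plane of~$\vB_J$. They are linear in~$\sigma_j$, they vanish on~$J$,
and they take arbitrary values at the three indices. Hence $r \geq r(J) + 3 \geq
8$, which contradicts Proposition~\ref{proposition:rank}.
\end{proof}

\section{Optimality of the bound}
\label{optimal}

Theorems~\ref{theorem:twins} and~\ref{theorem:bound}, together with the
following result, prove the main theorem. The result also shows that the bound
does not improve if pictures with coinciding points are discarded.

\begin{proposition}
For every $n \geq 5$ there are non-planar, non-similar $n$-tuples with a
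matching of size~$2\kappa(n)$ whose pictures are pairwise different and consist
of $n$ distinct points.
\end{proposition}
\begin{proof}
In each case we give a conjugation invariant set of matches with pairwise
different pictures. Such a set is a matching. We write $e_1, e_2, e_3$ for the
standard basis of~$\R^3$.

\smallskip
\noindent\emph{The case $n = 5$.} We show that a general pair works. Real pairs
are Zariski dense, so we may count dimensions over~$\C$. Consider the locus of
$(a, b) \in \C^5 \times \C^5$ where the vectors $1, a, b, ab$ are dependent.
Where $a$ and $b$ each have distinct entries, it is smooth of codimension~$2$
and is cut out by the maximal minors, two of which express the equality of two
cross ratios. The rest of the locus has codimension at least~$3$, as one sees
from the two cases in the proof of Lemma~\ref{lemma:form}. For fixed $(c, c')$
the map $(\vA, \vB) \mapsto (a, b)$ is a linear surjection. By generic
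smoothness, for a general pair the scheme~$T$ is reduced and consists of matches
with distinct points. At a match $\cM$ is cyclic, hence locally isomorphic
to~$\cO_T$. So $T$ has $20$ points by Lemma~\ref{lemma:sequence}.

For $c_1 \neq c_2$, the projections of~$\vA$ along $c_1$ and~$c_2$ and the one
of~$\vB$ along~$c'$ are three arbitrary vectors. Their equivalence imposes four
conditions, while $(c_1, c_2, c')$ has only three parameters. The same holds
with the tuples exchanged. So for a general pair the $20$ pictures are
different.

\smallskip
\noindent\emph{The case $n = 6$.} Examples with $14$ intersection points are due
to~\cite{Liaison}. We give one modelled on the special families studied there,
which can be checked by hand. For $i = 1, 2, 3$ let
\[ A_i = B_{i+3} = e_i, \qquad A_{i+3} = B_i = \rho_i e_i, \]
with $\rho_i$ close to~$2$. These tuples are non-planar and not similar. Write
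$c = (p_1, p_2, p_3)$. There are two kinds of matches.
\begin{itemize}
\item[$\cdot$] If $\sum_i (\rho_i p_i)^{-2} = 0$, the point~$c'$ with
coordinates $(\rho_i p_i)^{-1}$ lies on~$C$, and $a_j b_j = 1$ for all~$j$.
Clearing denominators turns the condition into a quartic equation.
\item[$\cdot$] If the three vectors $(1, (1 + \rho_i) p_i, \rho_i p_i^2)$ are
dependent, then for $c' = c$ a symmetric polynomial as in
Lemma~\ref{lemma:form} vanishes on all six pairs. This condition is a cubic
equation.
\end{itemize}
First let all $\rho_i = 2$, and let $\omega$ be a primitive cube root of unity.
The quartic meets~$C$ in the eight points $(1, \pm\omega, \pm\omega^2)$ and $(1,
\pm\omega^2, \pm\omega)$. The cubic meets~$C$ in the six permutations of $(1, 1,
\pm \sqrt{-2})$. The picture determines the numbers $s_{ij} = p_i/p_j +
p_j/p_i$, since $\chi_{i,j,i+3,j+3} = 2(s_{ij} - 2)$. These numbers distinguish
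the $14$ points, except that they agree for conjugate points on the quartic. But
such a picture is not real: the first three points lie on the unit circle and
the others do not. So we have $14$ different pictures.

The intersections are transversal by B\'ezout's theorem, so all this persists
for pairwise distinct~$\rho_i$ close to~$2$. The only coincidences that could
persist are $a_i = a_j$ or $a_{i+3} = a_{j+3}$, with $i, j \leq 3$, in a match
of the second kind. Either would force both $p_i = p_j$ and $\rho_i p_i = \rho_j
p_j$, which is now impossible.

\smallskip
\noindent\emph{The case $n = 7$.} Let $A_1, \ldots, A_6$ be the vertices of a
complete quadrilateral, let $B_1, \ldots, B_6$ be the opposite vertices, and fix
$B_7$ outside their plane. We use the curve~$E$ and the notation of the proof of
Lemma~\ref{lemma:planar_twins}. As $A_7$ varies, the cubic forms~$\Phi_7$ span a
linear system on~$E$. At a base point we would have $yb_7 + x^2 = 0$, hence $y
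\neq 0$, and $\Delta = 0$ by~\eqref{eq:desargues}. We could then take $x$
and~$y$ real, and $b_7 = -x^2/y$ would be real. But $b_7 = P'_7 + h'_7 z'$ with
$z'$ nonzero and purely imaginary. So there are no base points.

By Bertini's theorem, for general~$A_7$ the form~$\Phi_7$ has $12$ distinct
zeros on~$E$, and they avoid any given finite set. We avoid the points where
$\Delta \cdot (yb_7 + x^2)$ vanishes, where two of the~$b_j$ coincide, or where
$c'$ is not determined by the picture of~$\vB$. The last set is finite by
Lemma~\ref{lemma:birational}. The $12$ zeros are then matches with distinct
points. Two of them with the same picture would have the same~$c'$, so they
would be $(x : y : \pm z : z')$ with $z \neq 0$. The values of~$\Phi_7$ at these
points differ by $2h_7 z (yb_7 + x^2) \neq 0$, so this cannot happen. The tuples
are non-planar, and they are not similar because their collinear triples differ.

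\smallskip
\noindent\emph{The case $n = 8$.} For $\lambda \in \R^4$ close to $(1,1,1,1)$,
let $U = \{p \in \R^4 : \sum_i \lambda_i p_i = 0\}$. The four coordinates and
their negatives are eight points of the dual space~$U^*$. For $\lambda =
(1,1,1,1)$ they are the vertices of a parallelepiped, so they are non-planar and
no three are collinear. A positive definite quadratic form on~$U$ makes $U^*$
Euclidean. Its zero set in $\p(U \otimes \C)$ is then the conic of directions,
and the projection along~$p$ is $(p, -p)$. Let $\vA$ and~$\vB$ be the tuples
obtained from two non-proportional, positive definite forms
\[ Q = \sum_{i < j} q_{ij}\, p_i p_j, \qquad Q^* = \sum_{i < j} q_{ij}\, p_k p_l,
\qquad \{i,j,k,l\} = \{1,2,3,4\}. \]
They are not similar. Every point of $Q = Q^* = 0$ gives a match $(p, p)$. Let
$X$ be the cubic curve $\sum_i \lambda_i \prod_{j \neq i} p_j = 0$. Since
$Q^*(1/p) = Q(p) / (p_1p_2p_3p_4)$, every point of~$X$ with $Q = 0$ and nonzero
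coordinates gives a match $(p, 1/p)$.

For $\lambda = (1,1,1,1)$ write $p = (x+y+z,\ x-y-z,\ -x+y-z,\ -x-y+z)$. Then
$X$ is $xyz = 0$. Moreover $x^2 + y^2 + z^2 = -\frac12 \sum_{i<j} p_i p_j$,
while $4yz = p_3p_4 - p_1p_2$, and similarly for $xz$ and~$xy$. So we can take
\[ Q = x^2 + y^2 + z^2 + N, \qquad Q^* = x^2 + y^2 + z^2 - N, \]
where $N$ is a small general real combination of $yz$, $xz$ and~$xy$. These
three monomials have no common zero on $x^2 + y^2 + z^2 = 0$. Hence $Q = Q^* =
0$ consists of four distinct points, lying neither on~$X$ nor on the lines $p_i
= 0$ and $p_i = \pm p_j$. The conic $Q = 0$ meets~$X$ in six distinct non-real
points. They have nonzero coordinates, because a non-real point lies on at most
one real line. All of this persists under small changes of $\lambda$ and
the~$q_{ij}$.

Choose the~$\lambda_i$ pairwise distinct. Then $X$ contains none of the lines
$p_i = \pm p_j$: on such a line, its equation divided by~$p_i$ is a smooth conic
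in the coordinates $p_i, p_k, p_l$. After a further small change of
the~$q_{ij}$, the conic $Q = 0$ misses the finitely many points of~$X$ on these
lines. We now have ten matches with distinct points.

Suppose that two different ones among the ten points, $p$ and~$p'$, give the
same picture of~$\vA$. The M\"obius transformation relating them commutes with
$t \mapsto -t$, so $p'$ is proportional to $1/p$. Then $p'$ lies on~$X$ and
satisfies $Q = Q^* = 0$, which we have excluded.

\smallskip
\noindent\emph{The case $n \geq 9$.} Let
\[ \vA = (e_2,\ e_3,\ 3e_1,\ \ldots,\ ne_1), \qquad
\vB = \bigl( \tfrac52 e_2,\ \tfrac52 e_3,\ \tfrac13 e_1,\ \ldots,\ \tfrac1n e_1 \bigr). \]
These tuples are non-planar and not similar. There are eight pairs $(y, z)$ with
$\{y^2, z^2\} = \{-\frac15, -\frac45\}$. For each of them, $c = (1, y, z)$ and
$c' = \bigl(1, \frac{2}{5y}, \frac{2}{5z}\bigr)$ lie on~$C$, and $a_j b_j = 1$
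for all~$j$. The pictures $(y, z, 3, \ldots, n)$ are pairwise different and
consist of distinct points.
\end{proof}

\section{A necessary condition for multipods with mobility 2}
\label{pods}

An $n$-pod consists of base points~$\vA$ and platform points~$\vB$, with $A_i$
joined to~$B_i$ by a leg of fixed length. Its mobility is the dimension of its
configuration set. By~\cite[Theorem~3.19]{Bonds}, an $n$-pod of mobility at
least~$2$ satisfies one of the following, up to relabeling and exchange of base
and platform:
\begin{itemize}
\item[(i)] for infinitely many pairs of directions, the projections of $\vA$
and~$\vB$ differ by an inversion or a similarity;
\item[(ii)] for some $l \leq n$, the points $A_1, \ldots, A_l$ are collinear and
$B_{l+1} = \ldots = B_n$;
\item[(iii)] for some $1 < l < n - 1$, in each tuple the first $l$ points and
the remaining ones lie on two parallel lines.
\end{itemize}

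\begin{cor}
Consider an $n$-pod, $n \geq 5$, with distinct base points and distinct platform
points, such that neither tuple has $n - 1$ collinear points. If its mobility is
at least~$2$, then {\rm (iii)} holds, or base and platform are of one of the
types {\rm (a)--(d)}. Whatever the mobility, if they are of none of these types,
then the pairs of admissible directions whose projections differ by an inversion
or a similarity yield at most $2\kappa(n)$ different pictures of the base.
\end{cor}
\begin{proof}
The assumptions exclude~(ii). Suppose that two projections differ by an
inversion or a similarity. After reversing one direction if necessary, they
differ by a M\"obius transformation. So the two directions are both admissible
or both non-admissible, and there are only finitely many pairs of the second
kind. Hence (i) gives infinitely many matches, and
Theorem~\ref{theorem:twins} applies. The last claim follows from
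Theorem~\ref{theorem:bound}.
\end{proof}

\end{document}
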